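\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Modular orbits of Schur indices]{Modular orbits of Argyres--Douglas Schur indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Kulkarni, Singh and Beem conjectured formulas for the least order of a modular differential equation satisfied by the Schur index of the theory $D_u(\g)$. We compute this order for all $u$ when $\g$ has rank at most two, and express it through Hecke operators whenever $\dim\g$ is even. In higher rank we prove the conjectured value for all $u\le\dim\g/16$, and for all squarefree $u$ if $\dim\g$ is odd. We show that the case $\g=\mathfrak{sl}_5$, which remains open, is equivalent to Lehmer's conjecture.
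\end{abstract}
\maketitle

\section{Introduction and statement of results}
Beem and Rastelli conjectured in \cite{BR} that the Schur index of a four-dimensional $\mathcal N=2$ superconformal field theory satisfies a modular linear differential equation. We study the least possible order of such an equation, not required to be monic, for two families of Argyres--Douglas theories. Their indices are eta quotients, so no physics will be needed.

Put $e(z)=\exp(2\pi iz)$, $q=e(z)$ and $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$. The first family consists of the theories $D_u(\g)$. Here $\g$ is a simple Lie algebra or $\mathfrak{so}_4$, and $u$ is a positive integer prime to the dual Coxeter number and the lacing number of $\g$. The second, \emph{anomalous}, family consists of the theories $D_u(\mathfrak{sp}_{2s}^{\an})$. Here $\g=\mathfrak{sp}_{2s}$, and $u$ is prime to $2(2s+1)$. We always assume that $u$ satisfies these conditions, and we write $d=\dim\g$. The Schur index is (see \cite[(1.1)]{KSB}, which rests on \cite{KW})
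\begin{equation}\label{index}
\mathcal I(z)=\frac{f(uz)}{\eta(z)^d},\qquad
f(z):=\begin{cases}\eta(z)^d&\text{in the first family},\\
\eta(z)^{d+2s}\eta(z/2)^{-2s}&\text{in the anomalous family}.\end{cases}
\end{equation}
Let $G$ be $\SL_2(\Z)$ for the first family and $\Gamma^0(2)$ for the second. The least order of a modular linear differential equation for $\mathcal I$ is (see \cite[\S4.1]{KSB})
\[
r(u):=\dim\operatorname{span}_{\C}\{\mathcal I(\gamma z):\gamma\in G\}.
\]

\begin{theorem}[see \cite{KSB}]
We have $r(u)\le\psi(u):=u\prod_{p\mid u}(1+1/p)$.
\end{theorem}

The following is the higher rank part of Conjectures 1 and 2 of \cite{KSB}.

\begin{conjecture}[Kulkarni, Singh and Beem]\label{conj}
If $\g$ has rank at least three, then $r(u)=\psi(u)$.
\end{conjecture}

In ranks one and two they find that $r(u)$ can be smaller, and they conjecture formulas in terms of the prime factorization of $u$. They check their conjectures by computer for $u<100$, with $d\le3000$ in the first family and $s\le50$ in the second. Our first result determines $r(u)$ in all cases of rank at most two.

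\begin{theorem}\label{low}
We have
\[
r(u)=\begin{cases}
\displaystyle\prod_{p^a\parallel u}\frac{p^a+1}{2}&\text{for }\mathfrak{sl}_2\text{ and }\mathfrak{sp}_2^{\an},\\[3ex]
\displaystyle u\prod_{p\mid u,\ p\equiv1\,(4)}\Bigl(1+\frac1p\Bigr)&\text{for }\mathfrak{so}_4,\ \mathfrak{sp}_4\cong\mathfrak{so}_5\text{ and }\mathfrak{sp}_4^{\an},\\[3ex]
\displaystyle u\prod_{p\mid u,\ p\equiv1\,(3)}\Bigl(1+\frac1p\Bigr)&\text{for }\mathfrak{sl}_3\text{ and }\g_2.
\end{cases}
\]
\end{theorem}

In higher rank we prove the following cases of the conjecture.

\begin{theorem}\label{high}
Let $\g$ have rank at least three.
\begin{enumerate}
\item[(a)] If $d\ge3\psi(u)^3/u$, then $r(u)=\psi(u)$. In the first family it suffices that $d\ge16u$.
\item[(b)] If $d$ is odd, then $r(pu)=(p+1)r(u)$ for primes $p\nmid u$. In particular $r(u)=\psi(u)$ for all squarefree $u$.
\item[(c)] If $d$ is even and the theory is in the first family, then there is a set $P$ of primes, with $O_\g(x/(\log x)^{5/4})$ elements up to $x$, such that $r(u)=\psi(u)$ for all squarefree $u$ without a prime factor in $P$.
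\end{enumerate}
\end{theorem}

For even $d$ there is an exact formula. In the first family put $M=24/\gcd(d,24)$ and $N=M^2$. In the anomalous family put $(M,N)=(48,1152)$ if $s\equiv1\pmod3$, and $(M,N)=(16,128)$ otherwise. Then
\[
F(z):=f(Mz)
\]
is a cusp form of weight $k=d/2$ on $\Gamma_0(N)$ with a real character $\chi$. This follows from the usual criterion for eta quotients \cite[Theorems 1.64 and 1.65]{On}, which for odd $d$ is applied to $F\cdot\sum_{n\in\Z}q^{n^2}$. We will see that $u$ is prime to $N$.

For integral $k$ and $n$ prime to $N$, let $T_n$ be the usual Hecke operator. Define $T_n^*$ and $w(n)$ multiplicatively by
\[
T_p^*=T_p,\qquad T_{p^j}^*=T_{p^j}-\chi(p)p^{k-2}T_{p^{j-2}},\qquad w(p)=p,\qquad w(p^j)=p^j-p^{j-2},
\]
where $j\ge2$.

\begin{theorem}\label{main}
Let $d$ be even. For $n\mid u$ write $u/n=vv'$, where every prime factor of $v$ divides $n$ and $v'$ is prime to $n$, and put $H_n=T_vT^*_{v'}$. Then
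\[
r(u)=\sum_{n\mid u,\ H_nF\ne0}w(n).
\]
\end{theorem}

\begin{corollary}\label{lehmer}
Write $\eta^{24}=\sum_{n\ge1}\tau(n)q^n$. For $\g=\mathfrak{sl}_5$ we have
\[
r(u)=u\prod_{p\mid u,\ \tau(p)\neq0}\Bigl(1+\frac1p\Bigr).
\]
Hence Conjecture \ref{conj} for $\mathfrak{sl}_5$ is equivalent to Lehmer's conjecture \cite{Le} that $\tau(p)\ne0$ for all primes $p$.
\end{corollary}

\begin{remark}
We do not prove Conjecture \ref{conj} in full. By Corollary \ref{lehmer}, that would require a proof of Lehmer's conjecture. For even $d$, what remains is exactly the non-vanishing of the forms $H_nF$. For odd $d$, what remains is the case of squarefull $u$ outside the range of Theorem \ref{high}(a).
\end{remark}

Sections 2, 3 and 4 contain the proofs of Theorems \ref{main}, \ref{high} and \ref{low}, in that order. The corollary is proved in Section 4, and Section 5 gives examples.

\section{Proof of Theorem \ref{main}}
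We begin with a reduction that holds for all $d$. First we check that $\gcd(u,N)=1$. In the anomalous family this is immediate, since $3\mid2s+1$ when $s\equiv1\pmod3$. In the first family $u$ can be even only for $\mathfrak{sl}_n$ with $n$ odd, and then $8\mid d$. It can be divisible by $3$ only for $\mathfrak{sl}_n$ with $n\not\equiv0\pmod 3$, or for $\mathfrak{so}_n$ or $\mathfrak{sp}_{2n}$ with $n\not\equiv2\pmod3$. In these cases $d$ equals $n^2-1$, $n(n-1)/2$ or $n(2n+1)$, and is divisible by $3$.

The $\psi(u)$ matrices in
\[
X_u:=\bigl\{\sm AB0D:\ A,D>0,\ AD=u,\ B\bmod D,\ \gcd(A,B,D)=1\bigr\}
\]
represent the primitive integer matrices of determinant $u$, up to left multiplication by $\SL_2(\Z)$. For $\alpha=\sm AB0D\in X_u$ put
\[
F_\alpha(z):=F\Bigl(\frac{Az+B}{D}\Bigr).
\]
Since $M$ is prime to $u$, for $\gamma\in G$ we can write $\sm u001\gamma=\gamma'\sm A{MB}0D$ with $\gamma'\in\SL_2(\Z)$ and $\alpha=\sm AB0D\in X_u$. In the anomalous family, reduction modulo $2$ shows that $\gamma'\in G$. Every $\alpha$ occurs, because $G$ surjects onto $\SL_2(\Z/u\Z)$. The numerator and denominator in \eqref{index} have the same weight, so
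\[
\mathcal I(\gamma z)=c_\gamma\,\frac{F_\alpha(z/M)}{\eta(z)^d}\qquad\text{with }c_\gamma\in\C^\times.
\]
Therefore
\begin{equation}\label{reduce}
r(u)=\dim V_u,\qquad V_u:=\operatorname{span}_\C\{F_\alpha:\alpha\in X_u\}.
\end{equation}
We also see that $G$ acts on the linear relations among the $F_\alpha$, permuting the indices transitively. Thus any non-trivial relation can be replaced by one with the same number of terms in which a prescribed $F_\alpha$ occurs.

Now let $d$ be even. Through $\alpha\mapsto\Z^2\alpha$, we identify $X_u$ with the set of lattices $L\subset\Z^2$ for which $\Z^2/L$ is cyclic of order $u$. For $n\mid u$ let $\pi_n:X_u\to X_n$ be the map $L\mapsto L+n\Z^2$. These maps identify $X_u$ with $\prod_{p^a\parallel u}X_{p^a}$, and all fibres of $\pi_n$ have the same size. Hence the space of functions on $X_u$ is an orthogonal direct sum (compare \cite{Ca})
\[
\C^{X_u}=\bigoplus_{n\mid u}W_n,
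\]
where $W_n$ consists of the functions that factor through $\pi_n$ and are orthogonal to those that factor through $\pi_{n/p}$, for each prime $p\mid n$. From $\sum_{n'\mid n}\dim W_{n'}=\psi(n)$ we get $\dim W_n=w(n)$.

Let $|$ be the usual weight $k$ action, with scalar matrices $\sm t00t$, $t>0$, acting trivially. Consider the surjection
\[
\Phi:\C^{X_u}\to V_u,\qquad\Phi(\varphi)=\sum_{\alpha}\varphi(\alpha)\chi(A)\,F|\alpha.
\]
Its kernel has a simple shape.

\begin{lemma}\label{gram}
The kernel of $\Phi$ is the direct sum of some of the $W_n$.
\end{lemma}

It remains to show that $\Phi(W_n)=0$ if and only if $H_nF=0$. For $c\bmod n$ put $\beta_c=\sm1c0n\in X_n$, and let $\delta_c$ be the characteristic function of $\pi_n^{-1}(\beta_c)$. This fibre consists of the primitive matrices of the form
\[
\sm AB0D\beta_c=\sm A{Ac+Bn}0{Dn},\qquad AD=u/n,\quad B\bmod D.
\]
Such a matrix is primitive exactly when $\gcd(A,B,D)=1$ and $\gcd(A,n)=1$. The matrices $\sm AB0D$ with these two properties are, each once, the products $\alpha'\sm1b0v$ with $\alpha'\in X_{v'}$ and $0\le b<v$.

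The sum of $\chi(A')F|\alpha'$ over $\alpha'\in X_{v'}$ is a positive multiple of $T^*_{v'}F$. So if we write $T^*_{v'}F=\sum_mb(m)q^m$, then
\[
\Phi(\delta_c)=C\sum_mb(vm)\,e(cm/n)\,q^{m/n},
\]
with $C>0$ independent of $c$.

For $j$ prime to $n$ put $\varphi_j=\sum_ce(-jc/n)\delta_c$. This function is non-zero, and it lies in $W_n$ because the image of $\beta_c$ in $X_{n/p}$ depends only on $c\bmod n/p$. We have
\[
\Phi(\varphi_j)=Cn\sum_{m\equiv j\,(n)}b(vm)\,q^{m/n}.
\]
If $m$ is prime to $n$, then it is prime to $v$, and $b(vm)$ is the $m$-th coefficient of $H_nF$. So $H_nF=0$ implies $\Phi(\varphi_1)=0$, and then $\Phi(W_n)=0$ by the lemma. Conversely, if $\Phi(W_n)=0$, then the coefficients of $H_nF$ vanish at all $m$ prime to $n$. Since $n$ is prime to the level, this forces $H_nF=0$ (see \cite[Theorem 4.6.8]{Mi}). The theorem follows.

\begin{proof}[Proof of Lemma \ref{gram}]
Let $\langle\,,\rangle$ be the Petersson product divided by the covolume. It is independent of the group and invariant under $\operatorname{GL}_2^+(\Q)$. Take $\alpha=\sm AB0D$ and $\alpha'=\sm{A'}{B'}0{D'}$ in $X_u$. For $n\mid u$, the kernel of the adjugate matrix $u\alpha'^{-1}$ modulo $n$ is $\Z^2\alpha'+n\Z^2$. Hence the greatest common divisor of the entries of $u\alpha\alpha'^{-1}$ is the largest $n\mid u$ with $\pi_n(\alpha)=\pi_n(\alpha')$.

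For this $n$, the matrix $\beta=(u/n)\alpha\alpha'^{-1}$ is primitive and upper triangular. It has determinant $(u/n)^2$ and upper left entry $\beta_{11}=AD'/n$. As $\chi$ is real,
\[
\bigl\langle\chi(A)F|\alpha,\ \chi(A')F|\alpha'\bigr\rangle=\chi(u/n)\,\bigl\langle\chi(\beta_{11})F|\beta,\ F\bigr\rangle.
\]
The last product depends only on the double coset $\Gamma_0(N)\beta\Gamma_0(N)$. Since $\gcd(u,N)=1$, that double coset depends only on $n$.

By M\"obius inversion, the Gram matrix of the forms $\chi(A)F|\alpha$ is therefore a linear combination of the matrices $E_m$ with $m\mid u$, where $E_m$ has entry $1$ if $\pi_m(\alpha)=\pi_m(\alpha')$ and entry $0$ otherwise. Each $E_m$ is a multiple of the orthogonal projection onto $\bigoplus_{n\mid m}W_n$. So the Gram matrix acts as a scalar on each $W_n$, and its kernel is the kernel of $\Phi$.
\end{proof}

\section{Proof of Theorem \ref{high}}
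\subsection*{Part (a)}
For the first bound we use the Wronskian argument of Brownawell and Masser \cite{BM} and Voloch \cite{Vo} for vanishing sums of units.

Let $g\neq0$ be a holomorphic modular form of weight $\kappa$ on a subgroup of finite index, with a multiplier of finite order. For $\gamma\in\SL_2(\Z)$ let $\ord_\gamma g\in\Q$ be the least exponent of $q$ in $g|\gamma$. By the valence formula, the mean value of $\ord_\gamma g$ over the cosets is at most $\kappa/12$, with equality if $g$ has no zeros in the upper half plane. Equality thus holds for $F$ and for all $F_\alpha$.

Since $F$ is an eta quotient of level $N$, the number $\ord_\gamma F$ depends only on the greatest common divisor of $N$ and the lower left entry of $\gamma$. Write $\alpha\gamma=\gamma'\sm{A'}{B'}0{D'}$ with $\gamma'\in\SL_2(\Z)$. The lower left entries $c$ of $\gamma$ and $c'$ of $\gamma'$ satisfy $Dc=A'c'$, so
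\begin{equation}\label{orders}
\ord_\gamma F_\alpha=\frac{A'^2}{u}\,\ord_\gamma F.
\end{equation}
For $\gamma\in\Gamma_0(u)$ we have $A'=u$ if $\alpha=\sm u001$, and $A'\le u/2$ for all other $\alpha$.

Suppose that $r(u)<\psi(u)$. Take a relation with as few terms $F_0,\dots,F_m$ as possible, so that $1\le m<\psi(u)$. We may assume that $F_0(z)=F(uz)$. The Wronskian
\[
W=\det\Bigl(\bigl(q\tfrac{d}{dq}\bigr)^{j-1}F_i\Bigr)_{1\le i,j\le m}
\]
is non-zero. It does not change when the derivatives are replaced by iterated Serre derivatives, so it is a modular form of weight $mk+m(m-1)$, and $W|\gamma$ is a constant multiple of the Wronskian of the $F_i|\gamma$ (see \cite[\S4.1]{KSB} or \cite[proof of Lemma 2.1]{Zw}).

By the relation, the Wronskian of any $m$ of the forms $F_0,\dots,F_m$ is a non-zero multiple of $W$. Leaving out one of least order at $\gamma$, we get
\[
\ord_\gamma W\ge\sum_{i=1}^m\ord_\gamma F_i+\Bigl(\ord_\gamma F_0-\min_{0\le i\le m}\ord_\gamma F_i\Bigr).
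\]
The term in brackets is never negative. By \eqref{orders} it is at least $\frac34u\ord_\gamma F$ on $\Gamma_0(u)$. This subgroup has index $\psi(u)$, and the mean value of $\ord_\gamma F$ on it is again $k/12$, since $\gcd(u,N)=1$. Taking mean values gives
\begin{equation}\label{abc}
m(m-1)\ge\frac{3uk}{4\psi(u)}.
\end{equation}
Hence $d=2k<3\psi(u)^3/u$, which proves the first bound.

Now consider the first family, with $d\ge16u$. Write $\prod_{n\ge1}(1-q^n)^d=\sum_\nu a_\nu q^\nu$, so that
\[
F=\sum_{\nu\ge0}a_\nu q^{d_0+M\nu},\qquad d_0=dM/24.
\]
We claim that $|a_\nu|\ge9|a_{\nu-1}|$ for $1\le\nu\le d/16$. (Estimates of this kind are due to Heim and Neuhauser \cite{HN}.) Logarithmic differentiation gives $\nu a_\nu=-d\sum_{j=1}^\nu\sigma(j)a_{\nu-j}$, where the divisor sum $\sigma(j)$ is at most $j(j+1)/2$. So by induction
\[
\frac{|a_\nu|}{|a_{\nu-1}|}\ge16\Bigl(1-\sum_{j\ge2}\frac{j(j+1)}{2}\,9^{1-j}\Bigr)=16\bigl(2-(9/8)^3\bigr)>9.
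\]
In particular $a_\nu\ne0$ for $0\le\nu<u$.

Suppose that there is a non-trivial relation among the $F_\alpha$, and let $c_B$ be the coefficient of $F((z+B)/u)$ in it. We may assume that $c_0\ne0$. The $F_\alpha$ with $A\ge2$ contain only exponents $\ge4d_0/u$, whereas $d_0+M\nu<4d_0$ for $\nu<u$. Hence
\[
a_\nu\sum_{B\bmod u}c_B\,e\bigl(B(d_0+M\nu)/u\bigr)=0\qquad\text{for }0\le\nu<u.
\]
The numbers $d_0+M\nu$ run through all classes modulo $u$. So all $c_B$ vanish, a contradiction.

\subsection*{Part (b)}
Here $k\ge15/2$ is half-integral and $4\mid N$. Put $N'=Nu^2$, which is prime to $p$, and
\[
S=S_k(\Gamma_1(N'))=\bigoplus_{\xi\bmod N'}S_k(N',\xi).
\]
The functions $F_\alpha(uz)=F(A^2z+B/D)$, with $\alpha\in X_u$, span a subspace $V\subset S$ of dimension $r(u)$. The products $\alpha\sm1{uc}0p$ with $c\bmod p$, together with the products $\alpha\sm p001$, run through $X_{pu}$. So after the substitution $z\mapsto uz$, the space $V_{pu}$ becomes the image of $V^{p+1}$ under
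\begin{equation}\label{map}
(g_0,\dots,g_{p-1},g_\infty)\longmapsto\sum_{c=0}^{p-1}g_c\Bigl(\frac{z+c}{p}\Bigr)+g_\infty(pz).
\end{equation}
We will show that \eqref{map} is injective on $S^{p+1}$.

Recall from \cite[Theorem 1.7]{Sh} that the Hecke operator $T(p^2)$ on $S_k(N',\xi)$ sends $\sum b(m)q^m$ to
\begin{equation}\label{hecke}
\sum_m\Bigl(b(p^2m)+\omega_\xi\leg mp b(m)+\xi(p)^2p^{2k-2}b(m/p^2)\Bigr)q^m,
\end{equation}
where $|\omega_\xi|=p^{k-3/2}$. We use the following lemma, which is close to results of Bruinier \cite{Br}.

\begin{lemma}\label{class}
Let $j$ be prime to $p$. If $g=\sum b(m)q^m\in S$ satisfies $b(m)=0$ for all $m\equiv j\pmod p$, then $g=0$.
\end{lemma}

Suppose that the right side of \eqref{map} vanishes. Comparing coefficients of $q^{m/p}$ with $m\equiv j\not\equiv0\pmod p$, we get $\sum_ce(jc/p)g_c=0$ from the lemma. So $g_0,\dots,g_{p-1}$ are all equal to one form $g=\sum b(m)q^m$. The equation now reads $p\sum b(pm)q^m=-g_\infty(pz)$, and therefore $\sum b(p^2m)q^m=-g_\infty/p$ lies in $S$.

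Write $g=\sum_\xi g_\xi$ with $g_\xi\in S_k(N',\xi)$, and define two elements of $S$ by
\[
g'=\sum_\xi\omega_\xi g_\xi,\qquad h=T(p^2)g+g_\infty/p.
\]
By \eqref{hecke}, for $p\nmid m$ the $m$-th coefficient of $h$ is $\leg mp$ times that of $g'$. Applying the lemma with a quadratic residue $j$ gives $h=g'$, and applying it with a non-residue gives $h=-g'$. Hence $g'=0$, and so $g=g_\infty=0$. This proves (b).

\begin{proof}[Proof of Lemma \ref{class}]
The hypothesis says that
\[
R(g):=\sum_{c\bmod p}e(-jc/p)\,g(z+c/p)
\]
vanishes. If $g\in S_k(N',\xi)$, then $R(g)$ transforms with the character $\xi$ under $\Gamma_0(N'p^2)\cap\Gamma_1(p)$. Different $\xi$ remain different on this group, so we may assume that $g\in S_k(N',\xi)$.

The coset decomposition in the proof of \cite[Theorem 1.7]{Sh} writes $T(p^2)g$ as $p^{k-2}$ times a sum of $p^2+p$ transforms of $g$. They come from a single double coset, so they all have the same Petersson product with $g$. Among them are the functions $\zeta\leg cp g(z+c/p)$ for $1\le c<p$, where $\zeta$ is a root of unity independent of $c$. Hence
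\[
\langle g(z+c/p),g\rangle=\leg cp t,\qquad|t|=\frac{p^{2-k}}{p^2+p}\,\bigl|\langle T(p^2)g,g\rangle\bigr|.
\]
The operator $T(p^2)$ is normal. By the Shimura correspondence \cite{Sh,Ni}, its eigenvalues are eigenvalues of $T_p$ on cusp forms of weight $2k-1$ and level prime to $p$. By Deligne's theorem \cite{De} they have absolute value at most $2p^{k-1}$. Thus $|t|\le2\langle g,g\rangle/(p+1)$. A quadratic Gauss sum has absolute value $\sqrt p$, so
\[
0=|\langle R(g),g\rangle|\ge\Bigl(1-\frac{2\sqrt p}{p+1}\Bigr)\langle g,g\rangle.
\]
The factor in brackets is positive, and therefore $g=0$.
\end{proof}

\subsection*{Part (c)}
Serre proved in \cite{Se2} that, for even $d>0$, the form $\eta(Mz)^d$ is a linear combination of forms with complex multiplication only if $d\in\{2,4,6,8,10,14,26\}$. None of these numbers is the dimension of a simple Lie algebra of rank at least three. So $F$ has a non-zero component in the Hecke eigenspace of some newform $\sum\lambda(n)q^n$ without complex multiplication.

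Let $P$ be the set of primes with $\lambda(p)=0$. By \cite[Th\'eor\`eme 15]{Se1}, it has $O(x/(\log x)^{3/2-\varepsilon})$ elements up to $x$, for every $\varepsilon>0$. If $u$ is squarefree and has no prime factor in $P$, then $H_n=T_{u/n}$ acts on that component by $\lambda(u/n)\ne0$. Theorem \ref{main} gives $r(u)=\psi(u)$.

\section{Proof of Theorem \ref{low} and Corollary \ref{lehmer}}
First let $d$ be even. Suppose that $F$ lies in a Hecke stable space $E$ such that every prime $p\mid u$ is of one of two kinds:
\begin{enumerate}
\item[(i)] $T_p=0$ on $E$;
\item[(ii)] all $T_{p^j}$ and $T^*_{p^j}$ are invertible on $E$.
\end{enumerate}
In case (i), the recursion
\begin{equation}\label{rec}
T_{p^{j+1}}=T_pT_{p^j}-\chi(p)p^{k-1}T_{p^{j-1}}
\end{equation}
shows that $T_{p^j}$ and $T^*_{p^j}$ are zero for odd $j$ and non-zero scalars for even $j$. Hence $H_nF\ne0$ exactly when every prime of kind (i) occurs in $u/n$ to an even power. Since $w(p^a)+w(p^{a-2})+\dots=p^a$, Theorem \ref{main} gives
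\begin{equation}\label{product}
r(u)=u\prod_{p\mid u\text{ of kind (ii)}}\Bigl(1+\frac1p\Bigr).
\end{equation}

\subsection*{Rank two}
By \cite{Se2}, the form $\eta(Mz)^d$ is a linear combination of newforms with complex multiplication by a single field $K$, namely $K=\Q(i)$ for $d=6,10$ and $K=\Q(\sqrt{-3})$ for $d=8,14$. For $\mathfrak{sp}_4^{\an}$ we use the newform $h(z)=\eta(z)^4\eta(2z)^2\eta(4z)^4$ of weight $5$ and level $4$, which has complex multiplication by $K=\Q(i)$. Here
\[
f(2z)=\frac{\eta(2z)^{14}}{\eta(z)^4}=-h\bigl(z+\tfrac12\bigr)=h(z)+8h(2z).
\]
In each case let $E$ be the sum of the eigenspaces of these newforms in level $N$.

The primes that are inert in $K$ are of kind (i). If $p=\pi\bar\pi$ splits, then each eigenvalue $\lambda$ of $T_p$ on $E$ has the form $\zeta\pi^{k-1}+\zeta'\bar\pi^{k-1}$, with roots of unity $\zeta,\zeta'$. So $\lambda$ is a unit at the primes above $p$. As $k\ge3$, the corresponding eigenvalues of $T_{p^j}$ and $T^*_{p^j}$ are congruent to $\lambda^j$ modulo $p$. Thus $p$ is of kind (ii), and \eqref{product} gives the last two formulas of Theorem \ref{low}.

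\subsection*{Rank one}
We use the classical identities (see \cite{Ko})
\[
\eta(8z)^3=\sum_{y\ge1}\leg{-4}{y}y\,q^{y^2},\qquad\frac{\eta(2z)^5}{\eta(z)^2}=\sum_{y\ge1}(-1)^{y-1}\leg y3 y\,q^{y^2/3}.
\]
They show that $F=\sum_{y\ge1}c(y)q^{ty^2}$, with $t=1$ for $\mathfrak{sl}_2$ and $t=8$ for $\mathfrak{sp}_2^{\an}$. In both cases $u$ is odd, and $c(Ay)=c(A)c(y)$ with $c(A)\ne0$ for $A\mid u$. Hence
\[
F_\alpha(z)=\frac1{c(A)}\sum_{x\ge1}c(x)\,\phi_\alpha(x)\,q^{tx^2/u},\qquad
\phi_\alpha(x)=\begin{cases}e\bigl(tB(x/A)^2/D\bigr)&\text{if }A\mid x,\\0&\text{otherwise}.\end{cases}
\]
Every class modulo $u$ contains an $x$ with $c(x)\ne0$. So $r(u)$ is the dimension of the span of the functions $\phi_\alpha$ on $\Z/u\Z$. By the Chinese remainder theorem, this span is the tensor product of the corresponding spans for the prime powers $p^a\parallel u$. All $\phi_\alpha$ are even. It therefore suffices to show that for $u=p^a$ they span all even functions.

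For $A=p^a$ we get the characteristic function of $0$. For a fixed $A<p^a$ we get the functions $\Psi((x/A)^2)$, extended by zero, where $\Psi$ is a function on $\Z/D\Z$. If $A=1$, then $\Psi$ is arbitrary. If $A>1$, then $B$ is prime to $p$, so the only condition is that $\Psi$ has sum zero on each class modulo $D/p$.

Fix $0\le i<a$, and consider the elements $x=p^iy$ with $y\in(\Z/p^{a-i}\Z)^\times$. Let $l_0=\max(1,a-2i)$. For $l_0\le l\le a-i$ put
\[
j=a-i-l,\qquad A=p^{i-j},\qquad D=p^{2j+l},
\]
and take $\Psi$ supported on the elements of valuation $2j$. The resulting function is supported on our elements $x$ and depends only on $y^2\bmod p^l$.

For $l=l_0$ we obtain in this way every even function of $y\bmod p^l$. Indeed, either $A=1$, or $l=1$ and the sum condition can be met by choosing the values of $\Psi$ at non-squares. For $l>l_0$ we obtain every even function of $y\bmod p^l$ with sum zero on the classes modulo $p^{l-1}$. Together these span all even functions of $y\bmod p^{a-i}$. This completes the proof of Theorem \ref{low}.

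\begin{proof}[Proof of Corollary \ref{lehmer}]
Here $F=\eta^{24}$, $k=12$ and $E=\C F$. By \eqref{product} we must show that a prime with $\tau(p)\ne0$ is of kind (ii). Let $p^i\parallel\tau(p)$. For $p=2,3,5$ we have $\tau(p)=-24,252,4830$, so $i\le3$. For $p\ge7$ the bound $|\tau(p)|\le2p^{11/2}$ gives $i\le5$.

By \eqref{rec} we then have $p^{ij}\parallel\tau(p^j)$, so $\tau(p^j)\ne0$. Moreover, the equation $\tau(p^j)=p^{10}\tau(p^{j-2})$ with $j\ge2$ is possible only if $i=5$, and hence $p\ge7$.

Suppose that this equation holds. The integers $t_m=\tau(p^m)/p^{5m}$ satisfy
\[
t_0=1,\qquad t_{m+1}=t_1t_m-pt_{m-1},\qquad t_j=t_{j-2}.
\]
Reducing modulo $p$ gives $t_1^2\equiv1\pmod p$. As $|t_1|\le2\sqrt p<p-1$, we have $t_1=\pm1$. Replacing $t_m$ by $(-1)^mt_m$ if necessary, we may take $t_1=1$. Then $t_m\equiv1-(m-1)p\pmod{p^2}$ for $m\ge1$. So $t_j-t_{j-2}$ is congruent to $-p$ or $-2p$ modulo $p^2$, a contradiction.

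This proves the formula. The equivalence follows, because every prime other than $5$ is an allowed value of $u$, and $\tau(5)\ne0$.
\end{proof}

\section{Some examples}
For $\mathfrak{sl}_2$ and $u=3,5,9,15$, Theorem \ref{low} gives $r(u)=2,3,5,6$. For $\g_2$ and $u=5,7,25,35$ it gives $r(u)=5,8,25,40$.

For $\mathfrak{sl}_3$ and $u=2$ we have $F(z)=\eta(3z)^8=q-8q^4+20q^7-\cdots$ and $T_2F=0$, that is,
\[
F\Bigl(\frac z2\Bigr)+F\Bigl(\frac{z+1}2\Bigr)+16F(2z)=0.
\]
So $r(2)=2$. Here $m=2$, $k=4$ and $\psi(u)=3$, and \eqref{abc} is an equality.

For $\mathfrak{sl}_5$ and $u=4$, the operators $H_1,H_2,H_4$ act on $F$ by $\tau(4)-2^{10}=-2496$, $\tau(2)=-24$ and $1$. Hence $r(4)=1+2+3=6$. It is shown in \cite{DHZ} that $\tau(n)\ne0$ for $n<8\cdot10^{23}$. So Conjecture \ref{conj} holds for $\mathfrak{sl}_5$ whenever all prime factors of $u$ are below this bound.

Theorem \ref{high}(b) proves Conjecture \ref{conj} for all squarefree $u$ for the following algebras of rank at least three: $\mathfrak{sl}_n$ with $n$ even, $\mathfrak{so}_n$ with $n\equiv2,3\pmod4$, $\mathfrak{sp}_{2n}$ and $\mathfrak{sp}_{2n}^{\an}$ with $n$ odd, and $\mathfrak e_7$. For $u=p^2$ a question of Lehmer type appears here too. The form $T(p^2)F$ is a linear combination of the $F_\alpha$ with non-zero coefficients, so $r(p^2)=\psi(p^2)$ requires $T(p^2)F\ne0$.

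Finally, our results can be combined with the computer verification reported in \cite{KSB}. Since $16\cdot99<3000$, Theorem \ref{high}(a) extends it to the whole first family for $u<100$. If $d$ is odd, Theorem \ref{high}(b) extends it further to every $u$ whose squarefull part is less than $100$.

\begin{thebibliography}{99}
\bibitem{BR} C. Beem and L. Rastelli, \emph{Vertex operator algebras, Higgs branches, and modular differential equations}, JHEP \textbf{08} (2018), 114.
\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.
\bibitem{Br} J. H. Bruinier, \emph{On a theorem of Vign\'eras}, Abh. Math. Sem. Univ. Hamburg \textbf{68} (1998), 163--168.
\bibitem{Ca} W. Casselman, \emph{The restriction of a representation of $\mathrm{GL}_2(k)$ to $\mathrm{GL}_2(\mathfrak o)$}, Math. Ann. \textbf{206} (1973), 311--318.
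\bibitem{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.
\bibitem{DHZ} M. Derickx, M. van Hoeij and J. Zeng, \emph{Computing Galois representations and equations for modular curves $X_H(\ell)$}, arXiv:1312.6819.
\bibitem{HN} B. Heim and M. Neuhauser, \emph{The Dedekind eta function and D'Arcais-type polynomials}, Res. Math. Sci. \textbf{7} (2020), Paper 3.
\bibitem{KW} V. G. Kac and M. Wakimoto, \emph{A remark on boundary level admissible representations}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 128--132.
\bibitem{Ko} G. K\"ohler, \emph{Eta products and theta series identities}, Springer, 2011.
\bibitem{KSB} H. Kulkarni, P. Singh and C. Beem, \emph{Eta quotients and modular properties of Argyres--Douglas Schur indices}, arXiv:2612.47226.
\bibitem{Le} D. H. Lehmer, \emph{The vanishing of Ramanujan's function $\tau(n)$}, Duke Math. J. \textbf{14} (1947), 429--433.
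\bibitem{Mi} T. Miyake, \emph{Modular forms}, Springer, 1989.
\bibitem{Ni} S. Niwa, \emph{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. \textbf{56} (1975), 147--161.
\bibitem{On} K. Ono, \emph{The web of modularity}, CBMS Regional Conference Series in Mathematics \textbf{102}, Amer. Math. Soc., 2004.
\bibitem{Se1} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.
\bibitem{Se2} J.-P. Serre, \emph{Sur la lacunarit\'e des puissances de $\eta$}, Glasgow Math. J. \textbf{27} (1985), 203--221.
\bibitem{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.
\bibitem{Vo} J. F. Voloch, \emph{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. \textbf{16} (1985), 29--39.
\bibitem{Zw} S. Zwegers, \emph{Rank-Crank type PDE's for higher level Appell functions}, Acta Arith. \textbf{144} (2010), 263--273.
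\end{thebibliography}

\end{document}
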